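\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref, a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Reeb dynamics and the Ricci curvature of contact three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Ricci--Reeb realization problem posed by Hozoori. On a closed connected contact three-manifold $(Y,\xi)$, a smooth function $f\not\equiv 2$ is the Ricci curvature in the Reeb direction of a compatible metric if and only if $1-f/2$ is the squared norm of a smooth section of $\xi\otimes_{\mathbb C}\xi$. In particular every function $f<2$ occurs when $2e(\xi)=0$, which disproves the conjecture that a compatible metric with nowhere vanishing torsion forces tightness. When the contact form is fixed, the only further obstruction, apart from an equality case, comes from the Lyapunov exponents of the Reeb flow. By contrast, the full Ricci tensor of a compatible metric cannot be negative everywhere.
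\end{abstract}

\maketitle

This paper concerns a problem of prescribed curvature in contact geometry. Let $\xi$ be a cooriented positive contact structure on a closed connected oriented three-manifold $Y$. Following Chern and Hamilton (\cite{CH}), a metric is \textit{compatible} with $\xi$ if the unit $1$-form $\alpha$ defining $\xi$ satisfies $d\alpha=2\ast\alpha$. (Any other positive constant reduces to $2$ by rescaling.) The curvature of such a metric can detect contact topology: for example, quarter-pinched positive curvature implies that $\xi$ is tight (\cite{EKM}, \cite{GH}). The component most closely tied to the dynamics is $\Ric(R,R)$, where $R$ is the Reeb field of $\alpha$. It is at most $2$, with equality exactly where the torsion $\Lie_Rg$ vanishes. The \textit{Ricci--Reeb realization problem} (\cite[Question 1.6]{Hoz2}) asks which functions arise in this way for a given $(Y,\xi)$. Our answer involves only the line bundle $\xi^2=\xi\otimes_{\mathbb C}\xi$, equipped with any Hermitian metric. All metrics and sections below are of class $C^\infty$.

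\begin{thm}\label{main}
Let $f$ be a smooth function on $Y$ which is not identically $2$. There is a metric compatible with $\xi$ such that $\Ric(R,R)=f$ if and only if
\begin{equation}\label{square}
f=2-2|q|^2
\end{equation}
for some smooth section $q$ of $\xi^2$.
\end{thm}

The excluded case is classical. The constant $2$ is realized when $R$ is Killing, and this can be arranged exactly when $\xi$ is preserved by a locally free circle action transverse to it (see \cite{Ruk}). Condition (\ref{square}) is easy to test:
\begin{itemize}
\item A function $f<2$ is realized if and only if $2e(\xi)=0$ in $H^2(Y;\mathbb Z)$. On an integral homology sphere, every such function is therefore realized by every contact structure.
\item Suppose that $f$ attains the maximum value $2$ along a link $Z$, with Hessian nondegenerate in the normal directions. Then $f$ is realized if and only if $Z$, suitably oriented, is Poincar\'e dual to $2e(\xi)$. Indeed, a section as in (\ref{square}) must vanish transversely along $Z$. Conversely, the Morse--Bott lemma gives a complex normal coordinate $z$ with $1-f/2=|z|^2$ near $Z$. The line bundle with transition function $z/|z|$ is dual to $Z$ and has a section of norm $\sqrt{1-f/2}$.
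\item A function with an isolated nondegenerate maximum of value $2$ is never realized, as the Hessian of $|q|^2$ at a zero has rank at most two.
\end{itemize}

The closest earlier work is due to Hozoori. In \cite{Hoz2} he solved the problem locally, and globally by singular metrics which are smooth off an embedded surface. He also observed that $2e(\xi)=0$ is necessary when $f<2$. In \cite{Hoz3} he described the realizable functions for algebraic Anosov contact forms. Motivated by his results on conformally Anosov Reeb flows (\cite{Hoz1}), he conjectured that $\xi$ is tight whenever it has a compatible metric with $\Ric(R,R)<2$ (\cite[Conjecture 1.13]{Hoz2}). By the first item above, every overtwisted structure with $2e(\xi)=0$ is a counterexample, and $\Ric(R,R)$ can be taken to be any constant less than $2$.

\vspace{0.5cm}
We deduce the main result from a statement in which the contact form $\alpha$ is fixed. Let $\phi_t$ be its Reeb flow. For an invariant probability measure $\mu$, consider the Lyapunov exponent
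\begin{equation*}
\chi(\mu)=\lim_{t\to\infty}\frac1t\int \log\|d\phi_t|_\xi\|\,d\mu .
\end{equation*}

\begin{thm}\label{fixed}
Let $q$ be a smooth section of $\xi^2$. If there is a compatible metric with contact form $\alpha$ and $\Ric(R,R)=2-2|q|^2$, then
\begin{equation}\label{lyap}
\int |q|\,d\mu\geq \chi(\mu)
\end{equation}
for every invariant probability measure $\mu$. Conversely, if (\ref{lyap}) is strict for every such $\mu$, then such a metric exists.
\end{thm}

For Anosov flows, a related obstruction involving the Liouville entropy appears in \cite{Hoz3}. The idea behind the converse is that, along each Reeb orbit, a compatible metric is a curve in the hyperbolic plane, and the task is to prescribe its speed. We first find curves which are too slow, then lengthen them by the right amounts, and finally reparametrize them.

We need some local sections of the flow. A \textit{box} is a product $B=P\times I$ of a closed rectangle and a closed interval, in a chart $(x,t)=(x_1,x_2,t)$ where $\alpha=dt+x_1dx_2$, so that $R=\partial_t$. A \textit{slice} of $B$ is a set $P\times\{t_0\}$ with $t_0$ interior to $I$; we usually translate $t$ so that $t_0=0$. The following is a standard construction (compare \cite{BW}).

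\begin{lemma}\label{boxes}
Let $K$ be a compact subset of an open set $U\subset Y$, and let $S$ be a finite union of slices. Then $K$ is covered by the interiors of finitely many boxes $B_j\subset U$, with slices $\Sigma_j\subset B_j$ which are disjoint from each other and from $S$.
\end{lemma}
\begin{proof}
By Darboux's theorem, $K$ is covered by the interiors of finitely many boxes in $U$. We treat them one at a time, adding to $S$ the slices already chosen. In a box $P\times I$, each segment $\{x\}\times I$ meets $S$ in a finite set. So there is a small rectangle $P_x$ centered at $x$, with $P_x\times I\subset U$, such that $P_x\times\{t\}$ misses $S$ for an open interval of heights $t$. Cover $P$ by the interiors of finitely many $P_x$, and choose distinct heights for them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A compatible metric is the same as a contact form $\alpha$ together with a positively oriented complex structure $J$ on $\xi$: the field $R$ is a unit normal to $\xi$, and $g=\frac12d\alpha(\cdot,J\cdot)$ on $\xi$. Let $L_J$ be the bundle of endomorphisms of $\xi$ which anticommute with $J$. With the complex structure $b\mapsto Jb$ and the norm $|b|=\sqrt{-\det b}$, it is a Hermitian line bundle isomorphic to $\xi^2$. The tensor $h_J=\frac12\Lie_RJ$ is a section of $L_J$, and Blair's formula (\cite[Chapter 7]{Bla}) reads
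\begin{equation}\label{blair}
\Ric(R,R)=2-2|h_J|^2.
\end{equation}
This shows that (\ref{square}) is necessary.

Suppose conversely that (\ref{square}) holds, so that $W=\{q\neq0\}$ is a nonempty open set. We claim that $\xi$ has a contact form all of whose Reeb orbits meet $W$. Start from any contact form and apply Lemma \ref{boxes} with $K=U=Y$. Every orbit then meets one of the disjoint slices $\Sigma_j$. After translating $x_2$ and $t$, a given slice has center $(c,0,0)$. The vector fields
\begin{equation*}
X=-x_2\partial_{x_2}-t\partial_t,\qquad X'=-(x_1-c)\partial_{x_1}-(t+cx_2)\partial_t
\end{equation*}
satisfy $\Lie_X\alpha=\Lie_{X'}\alpha=-\alpha$. The flow of $X$ contracts the slice, within itself, towards the arc $\{x_2=t=0\}$. The flow of $X'$ contracts this arc, within itself, towards the center. Cut off their contact Hamiltonians outside disjoint neighborhoods of the slices. Composing the two flows for suitable times, we obtain a contactomorphism taking each slice into any prescribed neighborhood of its center. Moreover, as $Y$ is connected, any finite set can be moved into $W$ by a contact isotopy (\cite{Boo}). Hence some contactomorphism takes $\bigcup\Sigma_j$ into $W$, and pushing the contact form forward by it proves the claim.

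Let $\alpha$ be this form. The support of an invariant probability measure $\mu$ contains an orbit, so $\int|q|\,d\mu>0$. By compactness of the space of such measures, these integrals have a positive lower bound. The exponents $\chi(\mu)$ are bounded above. Replacing $\alpha$ by $N\alpha$, for a constant $N>0$, divides them by $N$ and does not change the invariant measures. For large $N$, Theorem \ref{fixed} therefore applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
On $\xi$, the form $\frac12\Lie_Rg=\frac12d\alpha(\cdot,h_J\cdot)$ has eigenvalues $\pm|h_J|$ with respect to $g$. Thus $\log\|d\phi_t|_\xi\|\leq\int_0^t|h_J|\circ\phi_s\,ds$, and (\ref{lyap}) follows from (\ref{blair}).

Assume now that (\ref{lyap}) is always strict. Put $\lambda=|q|$ and $Z=\{q=0\}$, so that $\lambda$ is continuous on $Y$ and smooth off $Z$. We must find $J$ with $|h_J|=\lambda$.

The positively oriented complex structures on $\xi_y$ form a sheet $\mathcal H_y$ of the hyperboloid $\det J=1$ in $\mathfrak{sl}(\xi_y)$, with tangent spaces $L_J$. Give a tangent vector $b$ the length $|b|/2$. Then $\mathcal H_y$ is a hyperbolic plane of curvature $-4$, and the linearized flow acts between these planes by isometries. A complex structure $J$ on $\xi$ determines the \textit{orbit curves}
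\begin{equation*}
t\mapsto(\phi_t^*J)_y\in\mathcal H_y,
\end{equation*}
whose speed is $|h_J|(\phi_ty)$. Where $h_J\neq0$, their geodesic curvature defines a smooth function $k_J$. Over a box, we use the flow and a holomorphic chart of the hyperbolic plane to regard $J$ as a map $w(x,t)$ to the Poincar\'e disk. Throughout, $\beta:\mathbb R\to[0,1]$ is a fixed smooth function with compact support, equal to $1$ near $0$.

\medskip
\textit{Step 1: a slow complex structure.} We use a truncated form of the Lyapunov norm construction; see \cite{BN} for related results on almost invariant conformal structures. Measure norms with an auxiliary compatible metric $g_*$ for $\alpha$. The continuous functions
\begin{equation*}
F_t=\log\|d\phi_t|_\xi\|-\int_0^t\lambda\circ\phi_s\,ds
\end{equation*}
satisfy $F_{s+t}\leq F_s+F_t\circ\phi_s$. The semi-uniform subadditive ergodic theorem (\cite{Sch}, \cite{SS}; see \cite[Theorem A.3]{Mor}) states that, for a subadditive sequence of continuous functions over a continuous map of a compact metric space,
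\begin{equation*}
\lim_{n\to\infty}\frac1n\max F_n=\lim_{n\to\infty}\frac1n\int F_n\,d\mu
\end{equation*}
for some invariant probability measure $\mu$. Apply this to $\phi_1$. Averaging $\mu$ over the times in $[0,1]$ makes it invariant under the flow and does not change the limit. The limit is then negative by hypothesis. So $F_t\leq C-2\delta t$ for all $t\geq0$, for some $\delta>0$.

Choose $\varepsilon\in(0,1)$ and a smooth function $\ell\geq0$, vanishing near $Z$, such that
\begin{equation*}
\lambda-\delta\leq\ell\leq(1-\varepsilon)\lambda,
\end{equation*}
and put $\Lambda(t,y)=\int_0^t\ell(\phi_sy)\,ds$. An area-preserving linear map between Euclidean planes has the same norm as its inverse, and this norm is at least $1$. Therefore
\begin{equation}\label{growth}
1\leq\|d\phi_t|_{\xi_y}\|\leq Ce^{|\Lambda(t,y)|-\delta|t|}\qquad\text{for all }t\in\mathbb R.
\end{equation}
In particular $\Lambda(t,y)\to\pm\infty$ as $t\to\pm\infty$, uniformly in $y$.

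For $T\geq1$ let $\eta(s)=\beta(s/T)/\cosh 2s$, and define an inner product on $\xi$ by
\begin{equation*}
G_y=\int_{\mathbb R}\eta(\Lambda(t,y))\,(\phi_t^*g_*)_y\,dt.
\end{equation*}
Only a bounded range of $t$ contributes, so $G$ is smooth. The contribution of small $t$ gives $G\geq g_*/C$, with $C$ independent of $T$. Since $\Lambda(t,\phi_sy)=\Lambda(t+s,y)-\Lambda(s,y)$, we have
\begin{equation*}
(\phi_s^*G)_y=\int_{\mathbb R}\eta\big(\Lambda(t,y)-\Lambda(s,y)\big)(\phi_t^*g_*)_y\,dt,
\qquad
\Lie_RG=-\ell\int_{\mathbb R}\eta'(\Lambda)\,\phi_t^*g_*\,dt.
\end{equation*}
Now $|\eta'(s)|\leq2\eta(s)+CT^{-1}e^{-2|s|}$, so (\ref{growth}) gives
\begin{equation*}
\pm\tfrac12\Lie_RG\leq(1+C/T)\,\ell\,G,
\end{equation*}
again with $C$ independent of $T$. Let $J_0$ be the complex structure of the conformal class of $G$. Multiplying $G$ by a positive function shifts both eigenvalues of $\frac12\Lie_RG$, relative to $G$, by the same amount. Hence $|h_{J_0}|$ is half their difference. We fix $T$ so large that
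\begin{equation}\label{slow}
|h_{J_0}|\leq(1+\varepsilon/2)\,\ell.
\end{equation}
In particular, $J_0$ is invariant under the flow outside $\supp\ell$.

\medskip
\textit{Step 2: the exact speed near $Z$.} Regard $q$ as a section of $L_{J_0}$. Let $\kappa:Y\to[0,1]$ be a smooth function which equals $1$ near $Z$ and whose support is disjoint from $\supp\ell$. If $Z$ is empty, take $\kappa=0$. By shrinking the support, we can make $\sigma=\max\kappa\lambda$ as small as we wish. Put $V=\{\kappa<1\}$.

By Lemma \ref{boxes}, the boundary $\partial V$ is covered by the interiors of boxes contained in $\{\kappa>1/2\}\setminus Z$, with disjoint slices. Call them the boxes and slices \textit{of the first kind}. In such a box $J_0$ is invariant, so the argument of $q$ can be measured in an invariant frame. Multiply $q$ by $e^{i\vartheta}$, where the real function $\vartheta$ is a large multiple of $t$ near each slice. This does not change $\lambda$, and it arranges that
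\begin{equation}\label{phase}
R(\arg q)\neq0\quad\text{on the slices of the first kind.}
\end{equation}

Set $Q=\kappa J_0q$, so that $[Q,J_0]=2\kappa q$. For $y\in Y$, let $U_y(s,t)\in\mathrm{End}(\xi_y)$ solve the linear equation
\begin{equation*}
\partial_sU_y(s,t)=U_y(s,t)\,(\phi_s^*Q)_y,\qquad U_y(t,t)=1,
\end{equation*}
and average as before:
\begin{equation*}
\Gamma_y=\int_{\mathbb R}\eta(\Lambda(t,y))\,U_y(0,t)\,dt.
\end{equation*}
This is a smooth endomorphism of $\xi$. We have $(\phi_s^*\Gamma)_y=\int\eta(\Lambda(t,y)-\Lambda(s,y))\,U_y(s,t)\,dt$, and hence
\begin{equation*}
\Lie_R\Gamma=\Gamma Q-\ell\int_{\mathbb R}\eta'(\Lambda)\,U(0,t)\,dt.
\end{equation*}
On the bounded range of $t$ which contributes, $U(0,t)=1+O(\sigma)$, with a constant independent of $\kappa$ and $\vartheta$. For small $\sigma$ it follows that $\det\Gamma>0$ and $\Gamma^{-1}\Lie_R\Gamma=Q+\ell E$, where $E$ differs from a scalar endomorphism by $O(\sigma)$. The complex structure $J_1=\Gamma J_0\Gamma^{-1}$ then satisfies
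\begin{equation*}
\Gamma^{-1}h_{J_1}\Gamma=h_{J_0}+\kappa q+\tfrac12\ell\,[E,J_0].
\end{equation*}
Take $\sigma$ so small that $|[E,J_0]|\leq\varepsilon$. On $\supp\ell$ we have $\kappa=0$, so (\ref{slow}) gives $|h_{J_1}|\leq(1+\varepsilon)\ell<\lambda$. Elsewhere $h_{J_1}=\kappa q_1$, where $q_1=\Gamma q\Gamma^{-1}$ has norm $\lambda$. Thus
\begin{equation*}
|h_{J_1}|<\lambda\ \text{ on }V,\qquad |h_{J_1}|=\lambda\ \text{ on }Y\setminus V.
\end{equation*}

We also record the curvature of the orbit curves in a box of the first kind. In an invariant frame $J_0$ is constant and $\partial_t\Gamma=\Gamma Q$. For a constant $b\in L_{J_0}$, the derivative of $\Gamma b\Gamma^{-1}$ is $\Gamma[Q,b]\Gamma^{-1}$. This is a multiple of $J_1$, and so is normal to the hyperboloid. Conjugation by $\Gamma$ therefore provides a parallel frame along the orbit curve. It follows that $|k_{J_1}|=|R(\arg q)|/(\kappa\lambda)$, which by (\ref{phase}) is nonzero on the slices of the first kind.

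\medskip
\textit{Step 3: removing the unwanted zeros.} Given any $J$, let $q_J\in L_J$ be the parallel transport of $q_1$ along the geodesic from $J_1$ to $J$ in each $\mathcal H_y$. On $V$ we write $h_J=p_Jq_J$, with $p_J$ a complex function. Let $\Delta\subset\mathbb C$ be the open unit disk, and let $\Omega=\Delta\setminus(-1,0]$. The set $\Omega$ is star-shaped about $1/2$, and its convex hull is $\Delta$. Call $J$ \textit{good on} a compact set $A$ if
\begin{equation*}
p_J(V)\subset\Delta\qquad\text{and}\qquad p_J(A\cap V)\subset\Omega.
\end{equation*}
By Step 2, $J_1$ is good on $\{\kappa\geq1/2\}$.

Suppose that $J$ is good on $A$, and let $K$ be a compact subset of the interior of a box $B\subset V$. We claim that $J$ can be made good on $A\cup K$ by a change supported in the interior of $B$ and away from $A$. We use the fundamental lemma of convex integration (\cite[Section 2.4.1]{Gro}), in the following form (\cite[Proposition 3.1]{MDN}). Let $p$ and $p_0$ be smooth maps on $\mathbb R^3$ which agree near a compact set. Suppose that $p_0$ takes values in a connected open set $\Omega\subset\mathbb C$, and $p$ in its convex hull. Then there is a smooth family of loops $\gamma_y:\mathbb R/\mathbb Z\to\Omega$ with mean $p(y)$, which are constant for $y$ near that compact set.

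Identify the interior of $B$ with $\mathbb R^3$, and let $\rho$ be a compactly supported cutoff function there, with values in $[0,1]$ and equal to $1$ on $K$. We apply the lemma to $p=p_J$ and the compact set $A\cap\supp\rho$. The map $p_0$ is obtained by interpolating linearly between $p_J$, near this set, and the constant $1/2$. Over $B$ we have $p_J=m(y,w)\,\partial_tw$ for a smooth nowhere vanishing complex function $m$. Following the corrugation formula of \cite{The}, set
\begin{equation*}
w_N(y)=w(y)+\frac{\rho(y)}{N\,m(y,w(y))}\int_0^{Nt}\big(\gamma_y(s)-p_J(y)\big)\,ds,\qquad y=(x,t).
\end{equation*}
The integrand and its derivatives in $y$ are periodic in $s$ with mean zero. So $w_N=w+O(1/N)$, and the new function $p$ is
\begin{equation*}
(1-\rho(y))\,p_J(y)+\rho(y)\,\gamma_y(Nt)+O(1/N).
\end{equation*}
For large $N$ this lies in $\Delta$ on $B$ and in $\Omega$ on $K$. Since $w_N=w$ near $A$, the claim follows.

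Finitely many sets $K$ cover the compact set $\{\kappa\leq1/2\}\subset V$. We thus obtain a complex structure $J_2$, equal to $J_1$ near $\{\kappa\geq1/2\}$, such that
\begin{equation}\label{short}
0<|h_{J_2}|<\lambda\ \text{ on }V,\qquad |h_{J_2}|=\lambda\ \text{ on }Y\setminus V.
\end{equation}

\medskip
\textit{Step 4: adding the missing length.} The part of $\overline V$ not covered by the interiors of the boxes of the first kind is a compact subset of $V$. By Lemma \ref{boxes}, we can cover it by the interiors of further boxes in $V$, keeping all the slices disjoint.

We may assume that $k_{J_2}\neq0$ on the new slices as well. To see this, replace $w$ near each of them by
\begin{equation*}
w+iM\rho(x)\,t^2\beta(t/\tau)\,\partial_tw,
\end{equation*}
where $\rho$ equals $1$ on the slice and is supported in a slightly larger rectangle. On the slice, this leaves $w$ and $\partial_tw$ unchanged and adds $2M/|h_{J_2}|$ to the signed geodesic curvature. Fix $M$ so large that the curvature is nonzero there. As $\tau\to0$, the changes in $w$ and $\partial_tw$ tend to zero uniformly. So for small $\tau$ the condition (\ref{short}) persists, and the other slices are not affected.

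We now have boxes $B_j\subset Y\setminus Z$ whose interiors cover $\overline V$. For small $\tau$, they contain disjoint slabs $\{|t|\leq\tau\}$ on which $k_{J_2}\neq0$. The function $\lambda-|h_{J_2}|$ is smooth, nonnegative and supported in $\overline V$. Using a partition of unity, write
\begin{equation*}
\lambda-|h_{J_2}|=\sum_jv_j,
\end{equation*}
with $v_j\geq0$ smooth and compactly supported in the interior of $B_j$.

Let $c_x(t)$ be the orbit curves in the slab of $B_j$, and let $\nu_x(t)$ be their unit normal pointing opposite to the curvature vector. Fix a smooth function $b\geq0$, not identically zero, with compact support in $(-\tau,\tau)$. For $a\geq0$ consider the curve
\begin{equation*}
t\mapsto\exp_{c_x(t)}\big(a\,b(t)\,\nu_x(t)\big).
\end{equation*}
In Fermi coordinates one sees that its squared speed is
\begin{equation*}
|h_{J_2}|^2\Big(\cosh 2ab+\tfrac12|k_{J_2}|\sinh 2ab\Big)^2+a^2(b')^2,
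\end{equation*}
which is positive. Let $D_j(x,a)$ be the amount by which its length exceeds that of $c_x$. This function is smooth, vanishes at $a=0$, and tends to infinity with $a$. Because $k_{J_2}\neq0$, we have $\partial_aD_j>0$ for all $a\geq0$, including $a=0$. By the implicit function theorem, the equation
\begin{equation*}
D_j(x,a)=\int v_j(x,t)\,dt
\end{equation*}
has a unique solution $a=a_j(x)\geq0$. It is smooth and vanishes near the boundary of the rectangle.

Making these changes in all the slabs yields a smooth complex structure $J_3$. Its speed $\lambda_3=|h_{J_3}|$ is positive off $Z$. Moreover $\lambda_3-|h_{J_2}|=\sum_j\tilde v_j$, where $\tilde v_j$ is compactly supported in the interior of $B_j$ and has the same integral as $v_j$ along each vertical segment. Integrating $v_j-\tilde v_j$ in $t$ and summing over $j$, we obtain
\begin{equation}\label{cobound}
\lambda-\lambda_3=Ru
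\end{equation}
for a smooth function $u$ with compact support in $Y\setminus Z$.

\medskip
\textit{Step 5: reparametrization.} For $y\notin Z$, let $(t_-,t_+)$ be the maximal interval around $0$ on which $\phi_ty\notin Z$. On this interval the function
\begin{equation*}
t\mapsto\int_0^t\lambda_3(\phi_sy)\,ds-u(y)=\int_0^t\lambda(\phi_sy)\,ds-u(\phi_ty)
\end{equation*}
has positive derivative. It is positive near $t_+$. Indeed, if $t_+$ is finite then $u(\phi_ty)$ vanishes for $t$ near $t_+$. If $t_+=\infty$, then $u$ is bounded while the integral of $\lambda\geq\ell$ diverges. In the same way the function is negative near $t_-$, so it has a unique zero $r(y)$. By the implicit function theorem, $r$ is smooth on $Y\setminus Z$. It vanishes wherever $u$ does, so it extends smoothly by zero to $Y$. Differentiating $\int_0^{r(y)}\lambda_3(\phi_sy)\,ds=u(y)$ along the flow and using (\ref{cobound}), we get
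\begin{equation}\label{speed}
(1+Rr)(y)\,\lambda_3(\phi_{r(y)}y)=\lambda(y).
\end{equation}
Define $J_y=(\phi_t^*J_3)_y$ with $t=r(y)$. This is a smooth complex structure on $\xi$. Its orbit curves are those of $J_3$, reparametrized by $t\mapsto t+r(\phi_ty)$. By (\ref{speed}) we have $|h_J|=\lambda$, and (\ref{blair}) completes the proof.
\end{proof}

\begin{remark}
When equality occurs in (\ref{lyap}), the exponents alone do not decide the problem for a fixed contact form. They all vanish for the Hopf flow, and also for the geodesic flow of a flat two-torus. The section $q=0$ is realized in the first case. It is not realized in the second, where $d\phi_t$ is unbounded. This equality case plays no role in Theorem \ref{main}, whose proof gives metrics of every sufficiently large volume.
\end{remark}

\vspace{1cm}

It is natural to ask whether this flexibility extends to the whole Ricci tensor. Every closed three-manifold has a metric of negative Ricci curvature (\cite{GY}, \cite{Loh}). It is pointed out in \cite{Hoz2} that such a metric cannot be compatible with $\xi$ if $2e(\xi)\neq0$. When $2e(\xi)=0$, Theorem \ref{main} allows $\Ric(R,R)$ to be any negative function, but there is an obstruction in the other directions.

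\begin{prop}\label{negative}
Consider a compatible metric on $Y$ for which $\lambda=|h_J|$ is nowhere zero, and let $e_1,e_2$ be unit eigenvectors of $h_J$ with eigenvalues $-\lambda,\lambda$. Then
\begin{equation}\label{identity}
\int_Y\Big(1+\frac1\lambda\Big)\Ric(e_1,e_1)+\Big(1-\frac1\lambda\Big)\Ric(e_2,e_2)=0.
\end{equation}
Consequently, no compatible metric on a closed contact three-manifold has negative Ricci curvature.
\end{prop}

\begin{proof}[Proof of Proposition \ref{negative}]
We work in the usual eigenframe of the torsion (see \cite{Bla}), with $e_2=Je_1$, $e_3=R$ and dual coframe $e^1,e^2,\alpha$. With the convention $de^i=-\sum_j\omega_{ij}\wedge e^j$, the Levi-Civita connection forms are
\begin{equation*}
\omega_{23}=(1+\lambda)e^1,\qquad\omega_{31}=(1-\lambda)e^2,\qquad\omega_{12}=m\alpha+\zeta,
\end{equation*}
where $\zeta(R)=0$. The pair $e_1,e_2$ is determined up to a common sign, so the function $m$ and the form $\zeta$ are globally defined. The second structure equation gives the sectional curvatures
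\begin{gather*}
K_{12}=d\zeta(e_1,e_2)+2m-(1-\lambda^2),\\
K_{23}=1-\lambda^2+2\lambda m,\qquad K_{31}=1-\lambda^2-2\lambda m.
\end{gather*}
Hence
\begin{equation*}
\Ric(e_1,e_1)=d\zeta(e_1,e_2)+2m(1-\lambda),\qquad\Ric(e_2,e_2)=d\zeta(e_1,e_2)+2m(1+\lambda).
\end{equation*}
The terms involving $m$ cancel in (\ref{identity}), and the integrand is $2\,d\zeta(e_1,e_2)$. By Stokes' theorem its integral is
\begin{equation*}
2\int_Y\alpha\wedge d\zeta=2\int_Y\zeta\wedge d\alpha=0.
\end{equation*}
If the Ricci curvature were negative, (\ref{blair}) would give $\lambda>1$, and the integrand in (\ref{identity}) would be negative everywhere.
\end{proof}

\vspace{0.3cm}
We end with a comment on positive curvature. Hozoori also conjectured that a compatible metric of positive Ricci curvature forces the universal cover to be the standard contact sphere (\cite[Conjecture 1.5]{Hoz2}). We do not settle this. Theorem \ref{main} does show that the Reeb direction alone cannot prove it: every overtwisted structure on $S^3$ has compatible metrics for which $\Ric(R,R)$ is constant and arbitrarily close to the value $2$ of the round sphere.

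\vspace{0.3cm}
\end{document}
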